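\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Pu}{\mathcal{P}_{1}}
\newcommand{\RCD}{\mathsf{RCD}^{*}}
\newcommand{\ve}{\varepsilon}
\newcommand{\hX}{\widehat X}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}
\title[Multi-marginal Monge problem for the distance cost]
{Multi-marginal Monge problem \\ for the distance cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the multi-marginal Monge problem with the Fermat--Weber cost
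$\min_{y}\sum_{i}\lambda_{i}d(x_{i},y)$, the cost associated with Wasserstein
medians, has a solution as soon as the first marginal is absolutely continuous.
This is the endpoint $p=1$ of the existence theorem of Gangbo and \'Swi\c{e}ch.
It holds in $\R^{n}$ with any norm, in complete Riemannian manifolds, in
Heisenberg groups and in $\RCD(K,N)$ spaces. The maps between absolutely
continuous marginals can be taken invertible.

The proof rests on a structure theorem for two arbitrary marginals: once their
singular parts carry a uniform label, the generic optimal plan is induced by an
invertible map. We also show that in Euclidean space of dimension at least two,
a sum of distances along the edges of a connected graph always admits Monge
solutions if and only if the graph is a tree.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(X,d,m)$ be a proper geodesic metric measure space, let
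$\mu_{1},\dots,\mu_{k}$ be probability measures on $X$ with finite first moment
and let $\lambda_{1},\dots,\lambda_{k}>0$. The subject of this note is the
minimization problem
\begin{equation}\label{E:Monge}
\inf\left\{\int_{X}c\big(x,T_{2}(x),\dots,T_{k}(x)\big)\,\mu_{1}(dx)\ :\
(T_{i})_{\sharp}\mu_{1}=\mu_{i},\ i=2,\dots,k\right\}
\end{equation}
among Borel maps $T_{i}:X\to X$, for the Fermat--Weber cost
\begin{equation}\label{E:cost}
c(x_{1},\dots,x_{k}):=\min_{y\in X}\sum_{i=1}^{k}\lambda_{i}\,d(x_{i},y).
\end{equation}
We show that the infimum is attained when $\mu_{1}\ll m$, in every space where
this is true for two marginals. Before stating the results we review what is
known.

For $k=2$ the cost is a multiple of the distance and \eqref{E:Monge} is the
original problem of Monge. After the work of Sudakov \cite{Sud}, the Euclidean
case was solved in \cite{EG,CFM,TW,Amb} and the case of a general norm in
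\cite{Car,CDP}. For Riemannian manifolds see \cite{Fig}, for Heisenberg groups
\cite{DPR}, and for metric measure spaces with curvature bounds \cite{BC,Cav}.

For $k\geq3$ the theory began with Gangbo and \'Swi\c{e}ch \cite{GS}. They proved
existence and uniqueness in $\R^{n}$ for the cost $\sum_{i<j}|x_{i}-x_{j}|^{2}$,
which is a multiple of $\min_{y}\sum_{i}|x_{i}-y|^{2}$. The relation with
barycenters of measures was developed in \cite{CE,AC}. The quadratic theorem was
extended to Riemannian manifolds by Kim and Pass \cite{KP2} and to spaces with
synthetic curvature bounds by Han, Liu and Zhu \cite{HLZ}. Brizzi, Friesecke and
Ried \cite{BFR} treated $\min_{y}\sum_{i}\lambda_{i}|x_{i}-y|^{p}$ in $\R^{n}$
for all $1<p<\infty$. Pass and Vargas-Jim\'enez \cite{PV} studied quadratic costs
summed over the edges of a graph.

The exponent $p=1$ is not covered by these results. Its barycenters, the
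\emph{Wasserstein medians}, are the minimizers of
\begin{equation}\label{E:median}
\nu\mapsto\sum_{i=1}^{k}\lambda_{i}W_{1}(\mu_{i},\nu).
\end{equation}
They were studied by Carlier, Chenchene and Eichinger \cite{CCE}, together with
the relaxed form of \eqref{E:Monge}. To our knowledge, existence for
\eqref{E:Monge} with $k\geq3$ and general weights was open already in the
Euclidean plane. The two usual approaches do not apply. Twist conditions such as
the one in \cite{KP1} imply uniqueness of the optimal plan, which fails here. Nor
can one compose optimal maps through a barycenter, because a median may be
singular (Remark \ref{R:singular}).

\subsection{The results}
We say that $(X,d,m)$ has the \emph{Monge property} if the two-marginal problem
with cost $d$ has an optimal map for all compactly supported marginals, the first
one being absolutely continuous. The precise definition and the known examples
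are in Section \ref{S:spaces}. They include $\R^{n}$ with any norm, complete
Riemannian manifolds, Heisenberg groups and $\RCD(K,N)$ spaces with $N<\infty$.

Let $\mu=\mu^{a}+\mu^{s}$ be the Lebesgue decomposition of a probability measure
with respect to $m$. We attach a uniform label to the singular part only:
\begin{equation}\label{E:lift}
\hX:=X\times[0,1],\qquad
\widehat\mu:=\mu^{a}\otimes\delta_{0}+\mu^{s}\otimes\mathcal{L}^{1}|_{[0,1]}.
\end{equation}
Labels are not seen by the cost. Accordingly, $\Op(\mu,\nu)$ denotes the set of
transport plans $\gamma$ between $\widehat\mu$ and $\widehat\nu$ such that
\[
\int d(x,y)\,d\gamma\big((x,s),(y,t)\big)=W_{1}(\mu,\nu),
\]
with the weak topology. The first result describes this set. It makes no
regularity assumption on either marginal.

\begin{theorem}\label{T:1}
Let $(X,d,m)$ have the Monge property and let $\mu,\nu\in\Pu(X)$. Then
$\Op(\mu,\nu)$ is nonempty and compact, and the plans induced by an invertible
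map form a dense $G_{\delta}$ subset of it.
\end{theorem}

Invertible maps can be composed, and the labels disappear on absolutely
continuous marginals. This gives the solution of \eqref{E:Monge}.

\begin{theorem}\label{T:2}
Let $(X,d,m)$ have the Monge property, let $\mu_{1},\dots,\mu_{k}\in\Pu(X)$ with
$\mu_{1}\ll m$, and let $\nu$ be any minimizer of \eqref{E:median}. Then there
are Borel maps $T_{1}=\Id,T_{2},\dots,T_{k},Y:X\to X$ with
$(T_{i})_{\sharp}\mu_{1}=\mu_{i}$ and $Y_{\sharp}\mu_{1}=\nu$ such that:
\begin{enumerate}
\item the plan $(T_{1},\dots,T_{k})_{\sharp}\mu_{1}$ minimizes $\int c\,d\gamma$
among all plans $\gamma$ with marginals $\mu_{1},\dots,\mu_{k}$;
\item for $\mu_{1}$-a.e.\ $x$, the point $Y(x)$ attains the minimum in
$c(T_{1}(x),\dots,T_{k}(x))$;
\item $T_{i}$ is invertible for every $i$ such that $\mu_{i}\ll m$.
\end{enumerate}
\end{theorem}

In particular the infimum \eqref{E:Monge} is attained and equals the minimum of
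the relaxed problem. The assumption on the space cannot be weakened, since the
case $k=2$ contains it. The same conclusion holds for every network with the
shape of a fixed tree, see Theorem \ref{T:tree}.

The cost of Gangbo and \'Swi\c{e}ch has a second natural analogue for $p=1$,
namely $\sum_{i<j}|x_{i}-x_{j}|$. For this one the answer is negative. More
generally, for a finite connected graph $G=(V,E)$ with weights $\lambda_{vw}>0$,
put
\begin{equation}\label{E:graph}
c_{G}\big((x_{v})_{v\in V}\big):=\sum_{vw\in E}\lambda_{vw}\,d(x_{v},x_{w}).
\end{equation}

\begin{theorem}\label{T:3}
Let $X$ be the Euclidean space $\R^{n}$, $n\geq2$, with the Lebesgue measure.
\begin{enumerate}
\item If $G$ is a tree, then for all marginals $\mu_{v}\in\Pu(X)$, $v\in V$,
there is an optimal plan for $c_{G}$ which is a graph over each absolutely
continuous marginal.
\item If $G$ contains a cycle, then there are absolutely continuous, compactly
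supported marginals for which the optimal plan is unique and is not a graph over
any marginal.
\end{enumerate}
\end{theorem}

The main step is to deliver a labelled target by means of a map. An optimal plan
moves mass along geodesics on which a Kantorovich potential $u$ decreases at unit
rate, so a particle can be stopped at any intermediate level of $u$ without
affecting optimality. Stopping the mass at prescribed levels is a device used by
Cavalletti \cite{Cav} to exclude branching. There the level is a monotone
function of the level of the source. Here we choose a level which
\emph{encodes the final destination together with its label}. An ordinary optimal
map sends the source to the stopped measure, and the destination is then read off
from the value of $u$.

To obtain invertibility we apply Baire's theorem to the two directions of
transport, as in the Burton--Rothstein proof of Ornstein's isomorphism theorem
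(see \cite[Chapter 7]{Rud}). The two-marginal existence theorems are used as an
input and are not reproved. The maps we obtain are only Borel.

\section{Spaces with the Monge property}\label{S:spaces}

Throughout, $(X,d)$ is a proper geodesic space and $m$ is a Borel measure which
is finite on bounded sets. We write $\Pu(X)$ for the probability measures with
finite first moment, $W_{1}$ for the $L^{1}$-Wasserstein distance and
$\Pi(\sigma,\tau)$ for the set of plans with marginals $\sigma$ and $\tau$.

A Borel map $T$ with $T_{\sharp}\sigma=\tau$ is \emph{invertible} if there is a
Borel map $S$ with $S\circ T=\Id$ $\sigma$-a.e.\ and $T\circ S=\Id$ $\tau$-a.e.
A plan on a product is a \emph{graph over} one of its marginals if the other
coordinates are almost everywhere Borel functions of the corresponding
coordinate. A plan in $\Pi(\sigma,\tau)$ is induced by an invertible map exactly
when it is a graph over both marginals.

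\begin{definition}\label{D:Monge}
The space $(X,d,m)$ has the \emph{Monge property} if for all compactly supported
probability measures $\sigma\ll m$ and $\tau$ there is a Borel map $S:X\to X$
with
\[
S_{\sharp}\sigma=\tau,\qquad \int d(x,S(x))\,\sigma(dx)=W_{1}(\sigma,\tau).
\]
\end{definition}

By normalization the same then holds for finite measures of equal mass. The next
statement collects known results.

\begin{theorem}\label{T:known}
The following spaces have the Monge property:
\begin{itemize}
\item[-] $\R^{n}$ with any norm and the Lebesgue measure \cite{CDP};
\item[-] a complete connected Riemannian manifold with its volume \cite{Fig};
\item[-] a Heisenberg group with the Carnot--Carath\'eodory distance and the Haar
measure \cite{DPR};
\item[-] an $\RCD(K,N)$ space with $N<\infty$ and $m$ of full support
\cite[Theorem 1.2]{Cav}.
\end{itemize}
\end{theorem}

We will also need three standard facts on Polish spaces.
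\begin{itemize}
\item[(B1)] Every Polish space admits an injective Borel map into the Cantor set.
An injective Borel map between Polish spaces has a Borel image and a Borel
inverse \cite[Section 15]{Kec}.
\item[(B2)] A Borel subset of $Y\times Z$ with compact sections contains the
graph of a Borel map defined on its projection to $Y$ \cite[Theorem 18.18]{Kec}.
\item[(B3)] If $\kappa$ is a probability kernel from $Y$ to $Z$, there is a Borel
map $F:Y\times[0,1]\to Z$ with $F(y,\cdot)_{\sharp}\mathcal{L}^{1}=\kappa(y,\cdot)$
for all $y$ \cite[Lemma 3.22]{Kal}.
\end{itemize}

\section{Levels of a Kantorovich potential}\label{S:levels}

In this section $u:X\to\R$ is a $1$-Lipschitz function and
\begin{equation}\label{E:Gamma}
\Gamma:=\{(x,y)\in X\times X: u(x)-u(y)=d(x,y)\}.
\end{equation}
The cost of any plan in $\Pi(\sigma,\tau)$ is at least $\int u\,d(\sigma-\tau)$,
with equality if and only if the plan is concentrated on $\Gamma$. Hence, if one
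plan is concentrated on $\Gamma$, the optimal plans are exactly those
concentrated on $\Gamma$. By Kantorovich duality \cite[Theorem 5.10]{Vil}, for
every pair of measures in $\Pu(X)$ there is a function $u$ for which this
happens. It is called a Kantorovich potential.

The following properties of $\Gamma$ are classical.

\begin{lemma}\label{L:between}
If $(x,y)\in\Gamma$ and $d(x,z)+d(z,y)=d(x,y)$, then $(x,z),(z,y)\in\Gamma$.
Conversely, if $(x,z),(z,y)\in\Gamma$, then $(x,y)\in\Gamma$.
\end{lemma}

\begin{proof}
In the first case the inequalities $u(x)-u(z)\leq d(x,z)$ and
$u(z)-u(y)\leq d(z,y)$ add up to an equality, so both are equalities. In the
second case $u(x)-u(y)=d(x,z)+d(z,y)\geq d(x,y)$, and $u$ is $1$-Lipschitz.
\end{proof}

Since $X$ is proper and geodesic, (B2) provides a Borel map $\zeta(x,y,r)\in X$,
defined for $0\leq r\leq d(x,y)$, such that
\[
d\big(x,\zeta(x,y,r)\big)=r,\qquad d\big(\zeta(x,y,r),y\big)=d(x,y)-r.
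\]

Next we show that every interval of levels contains a code for all points of
$\hX$, and that these codes can avoid a given measure. Let $(I_{j})_{j\in\N}$ be
an enumeration of the nonempty open intervals with rational endpoints.

\begin{lemma}\label{L:code}
Let $\theta$ be a finite Borel measure on $\R$. There are Borel maps
$\kappa_{j}:\hX\to I_{j}$, a Borel set $D\subset\R$ with $\theta(D)=0$ and a
Borel map $\Delta:D\to\hX$ such that
\[
\kappa_{j}(w)\in D,\qquad \Delta(\kappa_{j}(w))=w,
\qquad\text{for all } j\in\N,\ w\in\hX.
\]
\end{lemma}

\begin{proof}
We choose inductively pairwise disjoint Cantor sets $C_{j}\subset I_{j}$ with
$\theta(C_{j})=0$. The union of the sets already chosen is closed and nowhere
dense, so $I_{j}$ contains an interval disjoint from it. Take a Cantor set in
this interval. It is homeomorphic to its own square, so it is the union of
uncountably many disjoint Cantor sets. All but countably many of them are
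$\theta$-null, and we let $C_{j}$ be one of these.

By (B1) there are Borel injections $\kappa_{j}:\hX\to C_{j}$. Their images are
disjoint Borel sets. Let $D$ be their union and put $\Delta:=\kappa_{j}^{-1}$ on
the image of $\kappa_{j}$.
\end{proof}

We can now prove the main technical statement. Points of $\hX$ are written
$w=(y,t)$, and $P:\hX\to X$ is the projection $P(y,t)=y$.

\begin{proposition}\label{P:encoding}
Assume the Monge property. Let $\gamma$ be a finite Borel measure on
$X\times\hX$ with marginals $\sigma$ and $\rho$, such that:
\begin{itemize}
\item[-] $\sigma\ll m$ and $\sigma$ has bounded support;
\item[-] $(x,y)\in\Gamma$ for $\gamma$-a.e.\ $(x,(y,t))$;
\item[-] $t=0$ for $\gamma$-a.e.\ $(x,(y,t))$ with $x=y$.
\end{itemize}
Then there is a Borel map $T:X\to\hX$ with $T_{\sharp}\sigma=\rho$ and
$(x,P(T(x)))\in\Gamma$ for $\sigma$-a.e.\ $x$.
\end{proposition}

\begin{proof}
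We may assume $\gamma\neq0$. Apply Lemma \ref{L:code} to
$\theta=u_{\sharp}\sigma$. Then
\begin{equation}\label{E:avoid}
u(x)\notin D\qquad\text{for $\sigma$-a.e.\ }x.
\end{equation}

{\it Step 1.} We define a stopping point $z(x,w)$ for every $x\in X$ and
$w=(y,t)\in\hX$ with $(x,y)\in\Gamma$. If $x=y$, put $z(x,w):=x$. If $x\neq y$,
let $j=j(x,w)$ be the smallest index such that
\[
I_{j}\subset\big(u(x)-\min\{1,d(x,y)\},\,u(x)\big),
\]
and put
\[
z(x,w):=\zeta\big(x,y,u(x)-\kappa_{j}(w)\big).
\]
The map $z$ is Borel. In both cases Lemma \ref{L:between} gives
\begin{equation}\label{E:stop}
(x,z(x,w))\in\Gamma,\qquad (z(x,w),y)\in\Gamma,\qquad d(x,z(x,w))\leq1.
\end{equation}
When $x\neq y$, the first relation says that $u(z(x,w))=\kappa_{j}(w)$.

{\it Step 2.} The stopping point determines $w$. Indeed, define the Borel map
$W:X\to\hX$ by
\[
W(z):=\begin{cases}\Delta(u(z)) & \text{if } u(z)\in D,\\
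(z,0) & \text{if } u(z)\notin D.\end{cases}
\]
If $x\neq y$, then $W(z(x,w))=\Delta(\kappa_{j}(w))=w$. On the set $\{x=y\}$ we
have $u(x)\notin D$ and $t=0$ $\gamma$-a.e., by \eqref{E:avoid} and the third
assumption. Hence $W(z(x,w))=(x,0)=w$ there as well.

Let $\tau:=z_{\sharp}\gamma$. From $W(z(x,w))=w$ and \eqref{E:stop} we obtain
\begin{equation}\label{E:decode}
W_{\sharp}\tau=\rho,\qquad
\big(z,P(W(z))\big)\in\Gamma\quad\text{for $\tau$-a.e.\ }z.
\end{equation}

{\it Step 3.} By \eqref{E:stop} the measure $\tau$ has compact support, and the
image of $\gamma$ under $(x,w)\mapsto(x,z(x,w))$ is a plan between $\sigma$ and
$\tau$ concentrated on $\Gamma$. So every optimal plan between $\sigma$ and
$\tau$ is concentrated on $\Gamma$. The Monge property therefore gives a Borel
map $S$ with
\[
S_{\sharp}\sigma=\tau,\qquad (x,S(x))\in\Gamma\quad\text{for $\sigma$-a.e.\ }x.
\]
Put $T:=W\circ S$. By \eqref{E:decode} we have $T_{\sharp}\sigma=\rho$ and
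$(S(x),P(T(x)))\in\Gamma$ for $\sigma$-a.e.\ $x$. The second part of Lemma
\ref{L:between} concludes the proof.
\end{proof}

The map $S$ need not follow the geodesics used in Step 1. This is why neither a
non-branching assumption nor strict convexity of the norm enters the argument.

\section{Structure of the set of optimal plans}\label{S:structure}

Fix $\mu,\nu\in\Pu(X)$ and a Kantorovich potential $u$ for this pair, with
$\Gamma$ as in \eqref{E:Gamma}. We give $\hX$ the distance $d(x,y)+|s-t|$. Let
$Z\subset X$ be an $m$-null Borel set on which both $\mu^{s}$ and $\nu^{s}$ are
concentrated.

\begin{lemma}\label{L:compact}
The set $\Op(\mu,\nu)$ is nonempty and compact. Every optimal plan between $\mu$
and $\nu$ is the image under $P\times P$ of an element of $\Op(\mu,\nu)$.
\end{lemma}

\begin{proof}
Given an optimal plan between $\mu$ and $\nu$, attach to each of the two
coordinates the label $0$ if it lies outside $Z$, and an independent uniform
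label if it lies in $Z$. The result belongs to $\Op(\mu,\nu)$. Moreover
$\Op(\mu,\nu)$ consists of the plans in the compact set
$\Pi(\widehat\mu,\widehat\nu)$ which give full mass to the closed set
$(P\times P)^{-1}(\Gamma)$. Hence it is closed.
\end{proof}

The next lemma is well known, and we include its short proof.

\begin{lemma}\label{L:Gdelta}
Let $\sigma$ and $\tau$ be probability measures on Polish spaces $Y$ and $Y'$.
The plans in $\Pi(\sigma,\tau)$ which are graphs over $\sigma$ form a
$G_{\delta}$ set.
\end{lemma}

\begin{proof}
Let $(f_{i})_{i\in\N}$ be bounded continuous functions separating the points of
$Y'$. Put
\[
\Phi_{i}(\gamma):=\inf_{g\in C_{b}(Y)}\int|f_{i}(y')-g(y)|\,\gamma(dy\,dy').
\]
Each $\Phi_{i}$ is nonnegative and upper semicontinuous, so
$\bigcap_{i}\{\Phi_{i}=0\}$ is a $G_{\delta}$ set. It contains every graph,
because $C_{b}(Y)$ is dense in $L^{1}(\sigma)$.

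Conversely, if $\Phi_{i}(\gamma)=0$, a minimizing sequence is Cauchy in
$L^{1}(\sigma)$. Thus $f_{i}(y')=g_{i}(y)$ $\gamma$-a.e.\ for some Borel function
$g_{i}$. If this holds for all $i$, then for $\sigma$-a.e.\ $y$ the conditional
measure of $\gamma$ given $y$ is concentrated on
$\{y':f_{i}(y')=g_{i}(y)\ \forall i\}$. This set has at most one point, so
$\gamma$ is a graph.
\end{proof}

We now approximate a plan cell by cell, as in the usual proof that maps are dense
among all plans \cite{Amb,Pra}. Proposition \ref{P:encoding} allows us to do so
without leaving the set of optimal plans.

\begin{proposition}\label{P:dense}
Assume the Monge property. The plans in $\Op(\mu,\nu)$ which are graphs over
$\widehat\mu$ are dense in $\Op(\mu,\nu)$.
\end{proposition}

\begin{proof}
Fix $\gamma\in\Op(\mu,\nu)$ and $\ve>0$. Partition $X$ into countably many Borel
sets $A$ of diameter at most $\ve$, and $(0,1]$ into finitely many intervals $J$
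of positive length at most $\ve$. The cells $A\times\{0\}$ and $A\times J$ form a
partition of $\hX$ into sets of diameter at most $2\ve$.

For a cell $Q$ with $\widehat\mu(Q)>0$, let $\gamma_{Q}$ be the measure on
$X\times\hX$ obtained by restricting $\gamma$ to $Q\times\hX$ and forgetting the
label of the source. Let $\rho_{Q}$ be its second marginal. We construct a Borel
map $T:Q\to\hX$ such that
\begin{equation}\label{E:cell}
T_{\sharp}(\widehat\mu|_{Q})=\rho_{Q},\qquad
\big(P(\xi),P(T(\xi))\big)\in\Gamma\quad\text{for $\widehat\mu$-a.e.\ }\xi\in Q.
\end{equation}

{\it Step 1.} Let $Q=A\times\{0\}$. The first marginal of $\gamma_{Q}$ is
$\mu^{a}|_{A}$, which is absolutely continuous and has bounded support. For
$\gamma_{Q}$-a.e.\ $(x,(y,t))$ we have $(x,y)\in\Gamma$ and $x\notin Z$. By the
definition of $\widehat\nu$ we also have $y\in Z$ whenever $t>0$. Hence $t=0$
almost everywhere on $\{x=y\}$, and Proposition \ref{P:encoding} gives
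\eqref{E:cell}.

{\it Step 2.} Let $Q=A\times J$. Then
$\widehat\mu|_{Q}=\mu^{s}|_{A}\otimes\mathcal{L}^{1}|_{J}$. Let $\kappa(x,dw)$ be
the disintegration of $\gamma_{Q}$ with respect to its first marginal
$|J|\,\mu^{s}|_{A}$. By (B3) there is a Borel map $T:A\times J\to\hX$ such that
$T(x,\cdot)$ sends the normalized Lebesgue measure of $J$ to $\kappa(x,\cdot)$.
The image of $\widehat\mu|_{Q}$ under $(x,s)\mapsto(x,T(x,s))$ is then
$\gamma_{Q}$, and \eqref{E:cell} follows.

{\it Step 3.} These maps define a Borel map $T$ on $\hX$, with arbitrary constant
value on the null cells. By \eqref{E:cell} the plan
$\gamma^{\ve}:=(\Id,T)_{\sharp}\widehat\mu$ belongs to $\Op(\mu,\nu)$.

Let $F$ be a bounded $1$-Lipschitz function on $\hX\times\hX$ and choose a point
$\xi_{Q}$ in every cell. Both $\int F\,d\gamma$ and $\int F\,d\gamma^{\ve}$
differ by at most $2\ve$ from
\[
\sum_{Q}\int F(\xi_{Q},w)\,\rho_{Q}(dw).
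\]
Therefore $\gamma^{\ve}$ converges weakly to $\gamma$ as $\ve\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:1}]
By Lemma \ref{L:compact}, $\Op(\mu,\nu)$ is a nonempty compact metrizable space.
By Lemma \ref{L:Gdelta} and Proposition \ref{P:dense}, the graphs over
$\widehat\mu$ form a dense $G_{\delta}$ subset. Exchanging the coordinates is a
homeomorphism from $\Op(\mu,\nu)$ to $\Op(\nu,\mu)$, so the same is true for the
graphs over $\widehat\nu$. By Baire's theorem the intersection of the two sets is
a dense $G_{\delta}$.
\end{proof}

Forgetting the labels, we obtain a statement on the classical problem.

\begin{corollary}\label{C:generic}
Assume the Monge property and let $\mu,\nu\in\Pu(X)$ with $\mu\ll m$. The plans
induced by optimal maps form a dense $G_{\delta}$ subset of the set of optimal
plans between $\mu$ and $\nu$.
\end{corollary}

\begin{proof}
By Lemma \ref{L:compact}, $(P\times P)_{\sharp}$ is a continuous surjection from
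$\Op(\mu,\nu)$ onto the set of optimal plans. Since
$\widehat\mu=\mu\otimes\delta_{0}$, it sends graphs over $\widehat\mu$ to graphs
over $\mu$. Now use Proposition \ref{P:dense} and Lemma \ref{L:Gdelta}.
\end{proof}

\section{Existence of solutions to the multi-marginal problem}\label{S:existence}

Let $G=(V,E)$ be a finite tree with positive weights. Some of its vertices,
denoted by $1,\dots,k$ with $k\geq1$, are \emph{terminals}, and the others are
\emph{free}. Define
\begin{equation}\label{E:treecost}
c(x_{1},\dots,x_{k}):=\min\big\{c_{G}((x_{v})_{v\in V}):
x_{v}\in X\text{ for every free }v\big\}.
\end{equation}
The minimum exists because $X$ is proper and $G$ is connected, and $c$ is
Lipschitz. The cost \eqref{E:cost} is the case of a star with $k$ terminal leaves
and a free centre.

Fix $\mu_{1},\dots,\mu_{k}\in\Pu(X)$. The set of plans with these marginals is
compact, so $\int c\,d\gamma$ has a minimum $\mathcal{K}<\infty$ on it. An
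\emph{extension} is a family $\boldsymbol\mu=(\mu_{v})_{v\in V}$ in $\Pu(X)$
which agrees with the given measures at the terminals. Its \emph{length} is
\[
L(\boldsymbol\mu):=\sum_{vw\in E}\lambda_{vw}W_{1}(\mu_{v},\mu_{w}).
\]
For stars, the identity $\mathcal{K}=\min L$ in the next theorem is the
reformulation found in \cite{CE,CCE}.

\begin{theorem}\label{T:tree}
Assume the Monge property. Then $\mathcal{K}=\min_{\boldsymbol\mu}L(\boldsymbol\mu)$.
For every extension $\boldsymbol\mu$ of minimal length there is a probability
measure $\eta$ on $X^{V}$ with marginals $(\mu_{v})_{v\in V}$ such that:
\begin{enumerate}
\item the projection of $\eta$ to the terminal coordinates is an optimal plan for
$c$;
\item $c_{G}((x_{v})_{v\in V})=c(x_{1},\dots,x_{k})$ $\eta$-a.e.;
\item $\eta$ is a graph over every marginal $\mu_{v}$ with $\mu_{v}\ll m$.
\end{enumerate}
\end{theorem}

\begin{proof}
{\it Step 1.} Let $\gamma$ be an optimal plan for $c$. By (B2) we can choose the
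minimizing free points in \eqref{E:treecost} as Borel functions of
$(x_{1},\dots,x_{k})$. Each of them is within distance $c/\min\lambda_{vw}$ of
$x_{1}$, so its law under $\gamma$ belongs to $\Pu(X)$. These laws form an
extension of length at most $\int c\,d\gamma=\mathcal{K}$.

{\it Step 2.} Let now $\boldsymbol\mu$ be any extension. Orient the edges away
from the vertex $1$. For each oriented edge $vw$, Theorem \ref{T:1} gives an
invertible map $T_{vw}:\hX\to\hX$ with
\[
(T_{vw})_{\sharp}\widehat\mu_{v}=\widehat\mu_{w},\qquad
\int d\big(P(\xi),P(T_{vw}(\xi))\big)\,\widehat\mu_{v}(d\xi)=W_{1}(\mu_{v},\mu_{w}).
\]
Since $G$ is a tree, we can define $F_{1}:=\Id$ and $F_{w}:=T_{vw}\circ F_{v}$
recursively. Each $F_{v}$ is an invertible map from $\widehat\mu_{1}$ to
$\widehat\mu_{v}$. The measure
\[
\eta:=\big((P\circ F_{v})_{v\in V}\big)_{\sharp}\widehat\mu_{1}
\]
has marginals $\mu_{v}$, and
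\begin{equation}\label{E:chain}
\mathcal{K}\leq\int c(x_{1},\dots,x_{k})\,d\eta\leq\int c_{G}\,d\eta=L(\boldsymbol\mu).
\end{equation}
Together with Step 1 this proves $\mathcal{K}=\min L$. If $\boldsymbol\mu$ has
minimal length, both inequalities in \eqref{E:chain} are equalities. This gives
(1) and (2).

{\it Step 3.} If $\mu_{v}\ll m$, then $\widehat\mu_{v}=\mu_{v}\otimes\delta_{0}$,
so $F_{v}(\xi)=(P(F_{v}(\xi)),0)$ for $\widehat\mu_{1}$-a.e.\ $\xi$. Consequently,
for every $w\in V$,
\[
x_{w}=P\big(F_{w}(F_{v}^{-1}(x_{v},0))\big)\qquad\eta\text{-a.e.}
\]
This is (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:2} and of Theorem \ref{T:3}\,(1)]
For the star, an extension of minimal length is a minimizer $\nu$ of
\eqref{E:median}. The measure $\eta$ of Theorem \ref{T:tree} is a graph over
$\mu_{1}$. Let $T_{i}$ and $Y$ be the maps which express the $i$-th terminal and
the centre as functions of $x_{1}$. Items (1) and (2) of Theorem \ref{T:2} are
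items (1) and (2) of Theorem \ref{T:tree}. If $\mu_{i}\ll m$, the plan
$(\Id,T_{i})_{\sharp}\mu_{1}$ is a graph over both marginals, so $T_{i}$ is
invertible.

Theorem \ref{T:3}\,(1) is the case in which all vertices are terminals.
\end{proof}

\begin{remark}\label{R:singular}
The labels are needed, and uniqueness cannot be expected. Take $k=3$ and
$\lambda_{2}>\lambda_{1}+\lambda_{3}$. By the triangle inequality,
\[
\sum_{i}\lambda_{i}W_{1}(\mu_{i},\nu)\geq\sum_{i}\lambda_{i}W_{1}(\mu_{i},\mu_{2})
+(\lambda_{2}-\lambda_{1}-\lambda_{3})W_{1}(\mu_{2},\nu),
\]
so $\mu_{2}$ is the only median. If $\mu_{2}$ is a Dirac mass and $\mu_{3}$ is
not, no map sends the median to $\mu_{3}$. In this example every plan is optimal.
\end{remark}

\section{Graphs containing a cycle}\label{S:cycle}

It remains to prove Theorem \ref{T:3}\,(2). Let $X=\R^{n}$ with $n\geq2$ and let
$G$ be a connected graph containing a cycle. We construct dual potentials whose
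contact set consists of two sheets over the same ball. For other examples of
optimal plans which are not graphs, see \cite{Pass}.

Fix a vertex $r_{1}$. Split a cycle of $G$ into three nonempty arcs. Then assign
the remaining vertices, one at a time, to the class of a neighbour which is
already assigned. We obtain a partition $V=V_{1}\cup V_{2}\cup V_{3}$ in which
each class induces a connected subgraph and any two classes are joined by an
edge. Number the classes so that $r_{1}\in V_{1}$, and choose $r_{2}\in V_{2}$
and $r_{3}\in V_{3}$. Let $a(v)$ be the index of the class of $v$. For $a\neq b$,
let $\Lambda_{ab}>0$ be the total weight of the edges between $V_{a}$ and $V_{b}$.

Take unit vectors $e,f$ with $|e-f|=1$. For $s\in\{1,2\}$ consider the
equilateral triangle
\[
p_{1}^{s}:=0,\qquad p_{2}^{s}:=se,\qquad p_{3}^{s}:=sf.
\]
The vector $n_{ab}:=(p_{a}^{s}-p_{b}^{s})/s$ does not depend on $s$. It is a unit
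vector for $a\neq b$ and is zero for $a=b$. Put
\[
\phi_{ab}(x,y):=|x-y|-n_{ab}\cdot(x-y),\qquad
\widetilde c(\mathbf{x}):=\sum_{vw\in E}\lambda_{vw}\,\phi_{a(v)a(w)}(x_{v},x_{w}),
\]
where $\mathbf{x}=(x_{v})_{v\in V}$. The difference $c_{G}-\widetilde c$ is a sum
of linear functions of one variable each. The functions $\phi_{ab}$ are convex
and nonnegative. For $a\neq b$, the function $\phi_{ab}$ is smooth near
$(p_{a}^{s},p_{b}^{s})$ and vanishes at this point together with its gradient.
A direct computation gives
\begin{equation}\label{E:mixed}
\phi_{23}(e,2f)=\phi_{23}(2e,f)=\sqrt3-\tfrac32>0.
\end{equation}

For $s\in\{1,2\}$ define
\[
H_{s}(x,y,z):=\Lambda_{12}\phi_{12}(x,y)+\Lambda_{13}\phi_{13}(x,z)
+\Lambda_{23}\phi_{23}(y,z)+|x|^{2}+|z-sf|^{2}.
\]
For fixed $y$ this function is strictly convex and coercive in $(x,z)$. Denote
its unique minimizer by $(X_{s}(y),Z_{s}(y))$ and its minimum by $h_{s}(y)$. Then
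\[
X_{s}(se)=0,\qquad Z_{s}(se)=sf,\qquad h_{s}(se)=0.
\]

\begin{lemma}\label{L:diffeo}
The function $h_{s}$ is smooth near $se$, and $X_{s}$ and $Z_{s}$ are local
diffeomorphisms near $se$.
\end{lemma}

\begin{proof}
Near $(0,se,sf)$ the function $H_{s}$ is smooth and its Hessian in $(x,z)$ is
positive definite. The implicit function theorem gives a critical point depending
smoothly on $y$, and by convexity it is the minimizer. So $X_{s}$, $Z_{s}$ and
$h_{s}$ are smooth near $se$.

Let $A$, $B$, $C$ be the orthogonal projections onto $e^{\perp}$, $f^{\perp}$,
$(e-f)^{\perp}$, multiplied respectively by $\Lambda_{12}/s$, $\Lambda_{13}/s$,
$\Lambda_{23}/s$. For $\omega\in\R^{n}$ put $\alpha:=DX_{s}(se)\omega$ and
$\beta:=DZ_{s}(se)\omega$. Differentiating the stationarity conditions we find
\begin{equation}\label{E:linear}
\begin{aligned}
A(\alpha-\omega)+B(\alpha-\beta)+2\alpha&=0,\\
B(\beta-\alpha)+C(\beta-\omega)+2\beta&=0.
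\end{aligned}
\end{equation}
The plane spanned by $e$ and $f$ and its orthogonal complement are invariant
under $A$, $B$, $C$. We may therefore study \eqref{E:linear} on each of them
separately.

Suppose $\alpha=0$. The system becomes
\[
A\omega+B\beta=0,\qquad (B+C+2)\beta=C\omega.
\]
On the orthogonal complement $A$, $B$, $C$ are positive scalars. The first
equation makes $\beta$ a negative multiple of $\omega$ and the second a positive
multiple, so $\omega=0$.

On the plane, the ranges of $A$ and $B$ are distinct lines, so $A\omega=B\beta=0$.
Thus $\beta$ is parallel to $f$, while $2\beta=C(\omega-\beta)$ is orthogonal to
$e-f$. Since $f\cdot(e-f)=-1/2$, we get $\beta=0$. Then $A\omega=C\omega=0$,
which forces $\omega=0$.

Hence $DX_{s}(se)$ is invertible. The system \eqref{E:linear} is unchanged if we
exchange $\alpha$ with $\beta$ and $A$ with $C$. The same argument, now using
$f\cdot e=1/2$, shows that $DZ_{s}(se)$ is invertible.
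\end{proof}

For small $\ve>0$, let $K_{1}$ be the closed ball of radius $\ve$ centred at the
origin and let $\sigma_{1}$ be the uniform probability on it. Let $Y_{s}$ be the
local inverse of $X_{s}$, restricted to $K_{1}$, and put
\[
K_{2}^{s}:=Y_{s}(K_{1}),\qquad K_{3}^{s}:=Z_{s}(K_{2}^{s}),\qquad
K_{a}:=K_{a}^{1}\cup K_{a}^{2}\quad(a=2,3).
\]
The set $K_{a}^{s}$ lies within distance $O(\ve)$ of $p_{a}^{s}$, and we say that
its points have \emph{type} $s$. Define
$\Psi_{s}:K_{1}\to(\R^{n})^{V}$ by
\[
\Psi_{s}(x)_{v}:=\begin{cases}
x & v\in V_{1},\\ Y_{s}(x) & v\in V_{2},\\ Z_{s}(Y_{s}(x)) & v\in V_{3},
\end{cases}
\qquad\text{and}\qquad
\gamma:=\tfrac12(\Psi_{1})_{\sharp}\sigma_{1}+\tfrac12(\Psi_{2})_{\sharp}\sigma_{1}.
\]
By Lemma \ref{L:diffeo} the marginals of $\gamma$ are absolutely continuous. The
plan $\gamma$ is not a graph over the coordinate $r_{1}$, because
$\Psi_{1}(x)\neq\Psi_{2}(x)$ for every $x\in K_{1}$.

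\begin{proposition}\label{P:sheets}
If $\ve$ is small enough, there are continuous functions $\psi_{v}$ on $K_{a(v)}$
such that
\begin{equation}\label{E:dual}
c_{G}(\mathbf{x})\geq\sum_{v\in V}\psi_{v}(x_{v})
\qquad\text{on }\prod_{v\in V}K_{a(v)},
\end{equation}
with equality exactly on $\Psi_{1}(K_{1})\cup\Psi_{2}(K_{1})$. Moreover $\gamma$
is the only optimal plan between its marginals.
\end{proposition}

\begin{proof}
On $\prod_{v}K_{a(v)}$ define
\[
R(\mathbf{x}):=\widetilde c(\mathbf{x})+|x_{r_{1}}|^{2}+|x_{r_{3}}-s'f|^{2}
-h_{s''}(x_{r_{2}}),
\]
where $s'$ and $s''$ are the types of $x_{r_{3}}$ and $x_{r_{2}}$. The function
$c_{G}-R$ has the form $\sum_{v}\psi_{v}(x_{v})$ with $\psi_{v}$ continuous. We
have to prove that $R\geq0$ and to identify its zeros.

{\it Step 1.} Suppose that the points $x_{v}$, $v\in V_{2}\cup V_{3}$, are not
all of the same type. Since $V_{2}\cup V_{3}$ induces a connected subgraph, some
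edge $vw$ joins points of different types. If $v$ and $w$ are in the same class,
this edge contributes $\lambda_{vw}(1+O(\ve))$ to $\widetilde c$. Otherwise it
contributes $\lambda_{vw}(\sqrt3-\frac32+O(\ve))$, by \eqref{E:mixed}. All the
other terms of $R$ are nonnegative, except $-h_{s''}(x_{r_{2}})$, which is
$O(\ve)$. So $R(\mathbf{x})>0$ for small $\ve$.

{\it Step 2.} Suppose that all these points have type $s$. Let
\[
I(\mathbf{x}):=\sum_{vw\in E,\ a(v)=a(w)}\lambda_{vw}|x_{v}-x_{w}|.
\]
The classes are connected, so $|x_{v}-x_{r_{a(v)}}|\leq I(\mathbf{x})/\min\lambda_{vw}$
for all $v$. For $a\neq b$ the gradient of $\phi_{ab}$ is $O(\ve)$ on a ball of
radius $O(\ve)$ around $(p_{a}^{s},p_{b}^{s})$.

Now replace each $x_{v}$ by $x_{r_{a(v)}}$ in the terms of $\widetilde c$ which
join different classes. Their sum changes by $O(\ve)I(\mathbf{x})$. For small
$\ve$ we conclude that
\[
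R(\mathbf{x})\geq\big[H_{s}(x_{r_{1}},x_{r_{2}},x_{r_{3}})-h_{s}(x_{r_{2}})\big]
+\tfrac12I(\mathbf{x})\geq0,
\]
and the first inequality is an equality when $I(\mathbf{x})=0$. Hence
$R(\mathbf{x})=0$ if and only if $x_{v}$ is constant on each class and
$(x_{r_{1}},x_{r_{3}})=(X_{s}(x_{r_{2}}),Z_{s}(x_{r_{2}}))$. This means
$\mathbf{x}\in\Psi_{s}(K_{1})$.

{\it Step 3.} The plan $\gamma$ is concentrated on $\{R=0\}$. By \eqref{E:dual}
it is optimal, and every optimal plan with the same marginals is concentrated on
$\{R=0\}$. This set is a graph over the coordinate $r_{2}$, because $K_{2}^{1}$
and $K_{2}^{2}$ are disjoint. So a plan concentrated on it is determined by its
marginal at $r_{2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:3}\,(2)]
Carry out the construction once for each $r\in V$, with $r_{1}=r$. Translate the
resulting examples so that any two of them are at distance at least $M$. Since
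$c_{G}$ is translation invariant, Proposition \ref{P:sheets} holds for each
translated plan $\gamma^{r}$, with translated potentials. Let $\overline\gamma$
be the average of the plans $\gamma^{r}$. Its marginals are absolutely continuous
and compactly supported. On their supports, define $\psi_{v}$ by using the
potentials of each example in turn. These functions are bounded independently of
$M$.

If the coordinates of $\mathbf{x}$ do not all belong to the same example, some
edge has length at least $M$. Then $c_{G}(\mathbf{x})>\sum_{v}\psi_{v}(x_{v})$,
provided $M$ is large. Thus \eqref{E:dual} holds on the product of the supports,
and $\overline\gamma$ is optimal. Every optimal plan with the same marginals is
concentrated on the union of the contact sets of the single examples.

Its restriction to the example $r$ is optimal and has the marginals of
$\gamma^{r}/|V|$. By Proposition \ref{P:sheets} it equals $\gamma^{r}/|V|$. So
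$\overline\gamma$ is the only optimal plan. For each $r\in V$ it is not a graph
over the coordinate $r$, because $\gamma^{r}$ is not.
\end{proof}

\begin{remark}
The assumption $n\geq2$ is necessary. On the real line the monotone coupling of
all the marginals is optimal for each edge separately. It is therefore optimal
for every graph $G$, and it is a graph over each marginal without atoms.
\end{remark}

\end{document}
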